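\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\e{\mathrm e}
\def\d{\mathrm d}
\def\cS{\mathcal S}
\def\ab{\bar\alpha}

\begin{document}

\title{\bf A Short Proof of the Occupation Time Limit Theorems\\
for Weakly Degenerate Branching Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Li and Xiao found the Gaussian limits of the occupation time fluctuations of
weakly degenerate branching systems with anisotropic stable motion, in large,
critical and intermediate dimensions. We derive their three theorems from a
count of pairs of particles and a single moment inequality. The count gives
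the covariance. The inequality gives both asymptotic normality and tightness,
and its proof is the same in all three cases. The convergence obtained is
functional in every case. We also show that in the critical dimension the
limit is a deterministically time-changed Brownian motion.
\end{abstract}

\section{Introduction}

The following particle system in $\R^d$ was introduced by Li and Xiao
\cite{LX}. At time $0$ there is a Poisson field of particles of age zero, whose
intensity is the Lebesgue measure $\lambda$. Each particle follows a L\'evy
process whose coordinates are independent and symmetric stable, with indices
$\alpha_1,\dots,\alpha_d\in(0,2]$, and lives for an exponential time with
parameter $\gamma>0$. If it dies at age $a$, it leaves two children at its
final position with probability $\e^{-\delta a}/2$, and none otherwise. All
motions, lifetimes and offspring choices are independent. The value $\delta=0$
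corresponds to critical binary branching.

Let $N_n(s)$ be the counting measure of the particles alive at time $s$ when
$\delta=\delta_n\ge0$. As in \cite{LX}, the standing assumptions are
\[
 n\delta_n\to\theta\in[0,\infty),\qquad
 \ab:=\sum_{j=1}^d\frac1{\alpha_j}>1,
\]
and the object of study is the re-scaled occupation time fluctuation
\[
 X_n(t)=\frac1{F_n}\int_0^{nt}\big(N_n(s)-\E N_n(s)\big)\,\d s,\qquad t\ge0 .
\]
Li and Xiao determined the norming $F_n$ and the limit of $X_n$ in the large
($\ab>2$), critical ($\ab=2$) and intermediate ($1<\ab<2$) dimensions. Our aim
is to give one short proof of these three theorems.

For critical branching Brownian motions, central limit theorems for occupation
times go back to Cox and Griffeath \cite{CG}, who used cumulants. Dawson et al.\
\cite{DGW} related the norming to the powers of the Green operator and
explained the covariance in genealogical terms. Functional limit theorems for
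isotropic stable motions are due to Bojdecki et al.\ \cite{BGT1,BGT2}, and
Birkner and Z\"ahle \cite{BZ} treated branching random walks with martingale
methods. The proofs in \cite{LX} adapt the space-time method of
\cite{BGT1,BGT2}, which is also the method of \cite{Li,Mil} and of the recent
work \cite{KLS}. In \cite{LX} one derives a nonlinear equation for a Laplace
functional and bounds its error terms by Fourier analysis, case by case.
Tightness needs a further set of estimates. For $\ab\ge2$ it is not proved in
\cite{LX}; the available route \cite{BGT2,Mil} is to differentiate the Laplace
functional four times and estimate the resulting terms one at a time.

We return to the point of view of \cite{CG}. The process $X_n$ is a centered
Poisson sum over independent families, so its cumulants are integrated moments
of a single family. We show that the $k$-th such moment of the occupation
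time, taken over any time interval of length $\ell$, is at most a constant times
\begin{equation}\label{key}
 \ell\,(\ell\wedge B_n)^{k-1},\qquad\text{where } B_n:=F_n^2/n .
\end{equation}
The case $k=3$ gives Lyapunov's condition, and the cases $k=2,4$ give
Kolmogorov's. An upper bound is all that is needed, so the age dependence can
be discarded in this step. It enters only the covariance, which we compute
exactly.

The moment recursion behind (\ref{key}) is classical; see \cite{DR} and
\cite[Section 3.1.3]{Mil}. Bounding such moments by induction is also a
familiar idea for branching random walks \cite{AHJ,ASS}. The ingredient we have
not seen elsewhere is a norm, adapted to the length $\ell$, in which the whole
induction reduces to one product inequality (Lemma \ref{product}). No result of
\cite{LX} is used. The only outside tools are the moment formulas for Poisson
sums and the standard criteria of Kolmogorov and Mitoma.

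Section 2 states the theorems and lists the preliminary facts. Section 3
contains the moment computations, and Section 4 completes the proofs. We fix a
time horizon $\tau>0$ and take $n\ge3$. The letter $K$ stands for finite
constants that may depend on $\alpha_1,\dots,\alpha_d,\gamma,\tau$, the test
functions and the order of a moment, but never on $n$, $\ell$ or the time
variables.

\section{Main results}

Write $\langle\mu,\phi\rangle=\int\phi\,\d\mu$ and
$\widehat\phi(z)=\int\e^{i\langle x,z\rangle}\phi(x)\,\d x$. The motion has
characteristic function $\e^{-t\Psi(z)}$, where
$\Psi(z)=\sum_j|z_j|^{\alpha_j}$. Denote its semigroup by $T_t$ and its density
by $p_t$, and set
\[
 \kappa=p_1(0)=\frac1{(2\pi)^d}\int_{\R^d}\e^{-\Psi(z)}\d z
 =\frac1{\pi^d}\prod_{j=1}^d\frac{\Gamma(1/\alpha_j)}{\alpha_j},
 \qquad \sigma(t)=\int_0^t\e^{-\theta s}\d s .
\]
The notation $X_n\Rightarrow X$ means weak convergence in
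$C([0,\tau],\cS'(\R^d))$ for every $\tau>0$, and $\phi_1,\phi_2$ range over the
Schwartz space $\cS(\R^d)$.

\begin{thm}\label{large}
Let $\ab>2$ and $F_n^2=n$. Then $X_n\Rightarrow X$, where $X$ is centered
Gaussian and
\[
 {\rm Cov}\big(\langle X(r),\phi_1\rangle,\langle X(t),\phi_2\rangle\big)
 =\frac{\sigma(r\wedge t)}{(2\pi)^d}\int_{\R^d}
 \Big(\frac2{\Psi(z)}+\frac\gamma{\Psi(z)^2}\Big)
 \widehat\phi_1(z)\overline{\widehat\phi_2(z)}\,\d z .
\]
\end{thm}

\begin{thm}\label{critical}
Let $\ab=2$ and $F_n^2=n\ln n$. Then $X_n\Rightarrow X$, where $X$ is centered
Gaussian and
\[
 {\rm Cov}\big(\langle X(r),\phi_1\rangle,\langle X(t),\phi_2\rangle\big)
 =\gamma\kappa\,\sigma(r\wedge t)
 \langle\lambda,\phi_1\rangle\langle\lambda,\phi_2\rangle .
\]
That is, $X(t)=\sqrt{\gamma\kappa}\,\beta(\sigma(t))\,\lambda$ for a standard
Brownian motion $\beta$.
\end{thm}

\begin{thm}\label{intermediate}
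Let $1<\ab<2$ and $F_n^2=n^{3-\ab}$. Then $X_n\Rightarrow X$, where $X$ is
centered Gaussian,
\[
 {\rm Cov}\big(\langle X(r),\phi_1\rangle,\langle X(t),\phi_2\rangle\big)
 =\gamma\kappa\,C(r,t)\langle\lambda,\phi_1\rangle\langle\lambda,\phi_2\rangle
\]
and
\[
 C(r,t)=\int_0^r\e^{-\theta u}\d u\int_0^t\e^{-\theta v}\d v
 \int_0^{u\wedge v}\frac{\e^{\theta s}\,\d s}{(u+v-2s)^{\ab}} .
\]
\end{thm}

Theorem \ref{intermediate} is Theorem 2.3 of \cite{LX}. Theorems 2.1 and 2.2 of
\cite{LX} assert convergence in the integral sense, and the second of them
describes its limit as $\sqrt{\gamma/(2\pi)^d}\,\lambda\xi_\theta$. Here
$\xi_\theta$ is a centered Gaussian process with covariance
\[
 C_\theta(r,t)=\int_0^{r\wedge t}\e^{-\theta s}\d s
 \int_{\R^d}\varphi\big(\theta,r-s,t-s,\Psi(y)\big)\,\d y,
\]
where, with the abbreviation $\eta=\theta+w$,
\[
 \varphi(\theta,u,v,w)=
 \frac{uw\e^{-u\eta}(1-\e^{-v\eta})+vw\e^{-v\eta}(1-\e^{-u\eta})}{\eta^2}
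 +\frac{2\theta(1-\e^{-u\eta})(1-\e^{-v\eta})}{\eta^3}.
\]
The next proposition shows that Theorems \ref{large} and \ref{critical} contain
those two statements.

\begin{prop}\label{forms}
{\rm(1)} If $X_n\Rightarrow X$, then for all $t>0$ and
$\psi\in\cS(\R^{d+1})$ the variables
$\int_0^t\langle X_n(s),\psi(\cdot,s)\rangle\,\d s$ converge in distribution to
$\int_0^t\langle X(s),\psi(\cdot,s)\rangle\,\d s$.

{\rm(2)} If $\ab=2$, then $C_\theta(r,t)=(2\pi)^d\kappa\,\sigma(r\wedge t)$.
\end{prop}

\begin{rem}
Functional convergence for $\ab\ge2$ is announced without proof in
\cite[Remark 2.1]{LX}. Part (2) above shows that $\xi_\theta$ has independent
increments for every $\theta\ge0$, which is not apparent from the formula for
$C_\theta$.
\end{rem}

We close the section with the facts that the proofs rely on.

\medskip\noindent{\bf The motion.}
Let $H={\rm diag}(1/\alpha_1,\dots,1/\alpha_d)$. Then
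$p_t(x)=t^{-\ab}p_1(t^{-H}x)$, and $p_1$ is even, continuous and bounded by
$\kappa$. In particular $T_t$ is symmetric and preserves $\lambda$. Put
\[
 \|\phi\|=\|\phi\|_1\vee\|\phi\|_\infty,\qquad \rho(t)=1\wedge t^{-\ab}.
\]
For bounded integrable $\phi$ we have
\begin{equation}\label{heat}
 \|T_t\phi\|\le\|\phi\|,\qquad
 \|T_t\phi\|_\infty\le(1\vee\kappa)\rho(t)\|\phi\| .
\end{equation}
Given $\phi_1,\phi_2$, let $q(t)=\langle\lambda,\phi_1T_t\phi_2\rangle$. By
(\ref{heat}) and dominated convergence,
\begin{equation}\label{q}
 |q(t)|\le K\rho(t),\qquad
 \lim_{t\to\infty}t^{\ab}q(t)
 =c:=\kappa\langle\lambda,\phi_1\rangle\langle\lambda,\phi_2\rangle .
\end{equation}
In the three theorems, $B_n=F_n^2/n$ equals $1$, $\ln n$ and $n^{2-\ab}$
respectively. In each case
\begin{equation}\label{B}
 \int_0^\infty\rho(v)\,\d v<\infty,\qquad
 \int_0^{2n\tau}v\rho(v)\,\d v\le KB_n,\qquad 1\le B_n=o(n).
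\end{equation}

\medskip\noindent{\bf Poisson sums.}
Let $Z_n(s)$ be the counting measure of the family of one initial particle, and
let $\E_x$ denote expectation when this particle starts at $x$. For a real
functional $W$ of the family, write $\mathbb M[W]=\int_{\R^d}\E_xW\,\d x$.
Suppose that $\mathbb M[|W|+W^4]<\infty$, and let $S$ be the sum of $W$ over all
the families of the system, minus its mean. Campbell's theorem
\cite[Section 3.2]{Ki} gives
\begin{equation}\label{poisson}
 \E\e^{iS}=\exp\mathbb M[\e^{iW}-1-iW],\qquad
 \E S^2=\mathbb M[W^2],\qquad
 \E S^4=\mathbb M[W^4]+3\,\mathbb M[W^2]^2 .
\end{equation}
By polarization, two such sums have covariance $\mathbb M[WW']$.

\medskip\noindent{\bf Weak convergence.}
Continuous real processes $Y_n$ with $Y_n(0)=0$ and
$\E|Y_n(t)-Y_n(r)|^4\le K|t-r|^2$ form a tight sequence in $C[0,\tau]$
(Kolmogorov's criterion, \cite[Theorem 12.3]{Bi}). Mitoma's theorem
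\cite[Theorems 3.1 and 5.3]{Mit} concerns continuous $\cS'(\R^d)$-valued
processes $X_n$. Suppose that $\langle X_n,\phi\rangle$ is tight in $C[0,\tau]$
for each $\phi\in\cS(\R^d)$, and that every finite vector
$(\langle X_n(t_j),\phi_j\rangle)_j$ converges in law. Then $X_n$ converges
weakly in $C([0,\tau],\cS'(\R^d))$ to a process whose finite-dimensional
distributions are these limit laws.

\section{Moments of the occupation times}

We begin with the first two moments. Define
\[
 f_n(t)=\e^{-\gamma t}+\gamma\int_0^t\e^{-\delta_ns}\e^{-\gamma(t-s)}\d s
 =\e^{-\delta_nt}+\delta_n\int_0^t\e^{-\delta_ns}\e^{-\gamma(t-s)}\d s .
\]
The two expressions show that
\begin{equation}\label{f}
 0\le f_n(t)\le1,\qquad 0\le f_n(t)-\e^{-\delta_nt}\le\delta_n/\gamma .
\end{equation}

\begin{lem}\label{pairs}
For bounded integrable $\phi_1,\phi_2$ and $u,v\ge0$, we have
$\E_x\langle Z_n(u),\phi_1\rangle=f_n(u)T_u\phi_1(x)$ and
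\begin{align*}
 \mathbb M\big[\langle Z_n(u),\phi_1\rangle\langle Z_n(v),\phi_2\rangle\big]
 ={}&f_n(u\vee v)\,q(|u-v|)\\
 &+\gamma\int_0^{u\wedge v}\e^{-\delta_ns}f_n(u-s)f_n(v-s)\,q(u+v-2s)\,\d s .
\end{align*}
\end{lem}

\begin{proof}
We may assume that $\phi_1,\phi_2\ge0$ and $u\le v$. A particle has children at
age $a$ with mean density $\mu(a)=\gamma\e^{-(\gamma+\delta_n)a}$. Summing over
generations, the births in a family have mean density
\[
 \sum_{j\ge1}\mu^{*j}(s)
 =\sum_{j\ge1}\frac{\gamma^js^{j-1}}{(j-1)!}\,\e^{-(\gamma+\delta_n)s}
 =\gamma\e^{-\delta_ns}.
\]
A particle born at time $s$ is alive at time $u\ge s$ with probability
$\e^{-\gamma(u-s)}$. Hence $f_n(u)$ is the mean size of the family at time $u$.
The motion is independent of the genealogy, so the first formula follows.

Now condition on the genealogy, and take a particle alive at time $u$ and a
particle alive at time $v$. If their lines of descent coincide up to time
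$s\le u$ and no longer, this pair contributes
\[
 \int_{\R^d}T_s\big(T_{u-s}\phi_1\cdot T_{v-s}\phi_2\big)(x)\,\d x=q(u+v-2s).
\]
It remains to count the pairs. Each particle alive at time $v$ has exactly one
ancestor (possibly itself) alive at time $u$. So the pairs with $s=u$ have mean
number $f_n(v)$. Every other pair descends from an ordered pair of siblings. A
split creates two particles and two ordered pairs of siblings, so these ordered
pairs also appear with mean density $\gamma\e^{-\delta_ns}$. The two siblings
have age zero and found independent families, which gives the factor
$f_n(u-s)f_n(v-s)$.
\end{proof}

\begin{lem}\label{cov}
In each of Theorems \ref{large}--\ref{intermediate}, for $r,t\in(0,\tau]$, the
covariance of $\langle X_n(r),\phi_1\rangle$ and $\langle X_n(t),\phi_2\rangle$
converges to the stated expression.
\end{lem}

\begin{proof}
Integrate the formula of Lemma \ref{pairs} over $[0,nr]\times[0,nt]$ and divide
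by $F_n^2=nB_n$. The covariance equals
\begin{equation}\label{split}
 \frac{A_n}{B_n}+\gamma\int_0^{r\wedge t}\e^{-n\delta_ns}D_n(r-s,t-s)\,\d s,
\end{equation}
where, with $w^+=w\vee0$,
\begin{align*}
 A_n&=\int_0^r\d u\int_{-nu}^{n(t-u)}f_n(nu+w^+)\,q(|w|)\,\d w,\\
 D_n(a,b)&=\frac1{B_n}\int_0^{na}\!\int_0^{nb}f_n(u)f_n(v)\,q(u+v)\,\d v\,\d u .
\end{align*}
Since $q$ is integrable, (\ref{f}) and dominated convergence give
$A_n\to2\sigma(r\wedge t)\int_0^\infty q(w)\,\d w$. Thus the first term of
(\ref{split}) vanishes in the limit when $\ab\le2$. For $a,b\in(0,\tau]$,
(\ref{q}) and (\ref{B}) give
\begin{equation}\label{abs}
 |D_n(a,b)|\le\frac1{B_n}\int_0^{2n\tau}w|q(w)|\,\d w\le K .
\end{equation}
It is therefore enough to find the limit of $D_n(a,b)$ for fixed $a,b$.

\smallskip
{\bf Case (1)} $\ab>2$. Here $f_n\to1$ pointwise, so
$D_n(a,b)\to\int_0^\infty wq(w)\,\d w$ by dominated convergence. The limit of
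(\ref{split}) is $\sigma(r\wedge t)\int_0^\infty(2+\gamma w)q(w)\,\d w$. To put
it in the stated form, insert Plancherel's formula
$q(w)=(2\pi)^{-d}\int\widehat\phi_1\overline{\widehat\phi_2}\,\e^{-w\Psi}\d z$
and integrate in $w$. This is justified by Tonelli's theorem when
$\phi_1=\phi_2$, and the general case follows by polarization.

\smallskip
{\bf Case (2)} $\ab=2$. For large $n$, the triangle
$\{u,v\ge0:u+v\le n/\ln n\}$ lies in the domain of integration. The rest of the
domain contributes at most
\[
 \frac K{\ln n}\int_{n/\ln n}^{2n\tau}\frac{\d w}w\to0 .
\]
On the triangle, $f_n(u)f_n(v)\to1$ uniformly by (\ref{f}). Hence, by
(\ref{abs}) and (\ref{q}),
\[
 D_n(a,b)=\frac1{\ln n}\int_0^{n/\ln n}wq(w)\,\d w+o(1)\to c .
\]
The limit of (\ref{split}) is $\gamma c\,\sigma(r\wedge t)$.

\smallskip
{\bf Case (3)} $1<\ab<2$. By (\ref{q}) and (\ref{f}),
\[
 D_n(a,b)=\int_0^a\!\int_0^bf_n(nu)f_n(nv)\,n^{\ab}q\big(n(u+v)\big)\,\d v\,\d u
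 \to c\int_0^a\!\int_0^b\frac{\e^{-\theta(u+v)}}{(u+v)^{\ab}}\,\d v\,\d u,
\]
the integrand being dominated by the integrable function $K(u+v)^{-\ab}$.
Substituting in (\ref{split}) and shifting $u$ and $v$ by $s$ gives
$\gamma c\,C(r,t)$.
\end{proof}

We turn to the bound (\ref{key}). Fix $n$, put $L=n\tau$, and let
$0<\ell\le L$. We work with nonnegative Borel functions $g(s)=g(s,\cdot)$ on
$[0,\infty)\times\R^d$ that vanish for $s>L$. For these, define
\[
 \|g\|_\ell=\max\Big\{\sup_{s\ge0}\|g(s)\|,\
 \frac1\ell\int_0^L\|g(s)\|\,\d s\Big\},\qquad
 Gg(s)=\int_0^LT_ug(s+u)\,\d u .
\]
The norm is chosen so that ${\bf 1}_I(s)|\phi(x)|$ has norm $\|\phi\|$ whenever
$I\subset[0,L]$ is an interval of length $\ell$.

\begin{lem}\label{product}
With $K$ independent of $g$ and $h$,
\[
 \|g\cdot Gh\|_\ell+\|Gg\cdot Gh\|_\ell
 \le K(\ell\wedge B_n)\,\|g\|_\ell\|h\|_\ell .
\]
\end{lem}

\begin{proof}
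For $0\le u\le L$, set $P_ug(s)=T_ug(s+u)$ and $G_uh=\int_u^LP_vh\,\d v$, so
that $G=G_0$. By (\ref{heat}), $\|P_ug\|_\ell\le\|g\|_\ell$ and
\[
 \|G_uh(s)\|_\infty\le K\int_u^L\rho(v)\|h(s+v)\|\,\d v
 \le K\omega(u)\|h\|_\ell,\qquad
 \omega(u):=\min\Big\{\int_u^L\rho(v)\,\d v,\ \ell\rho(u)\Big\}.
\]
The two entries of the minimum come from the two entries in the definition of
$\|h\|_\ell$; the second also uses that $\rho$ is nonincreasing. Consequently
\begin{equation}\label{one}
 \|P_ug\cdot G_uh\|_\ell\le K\omega(u)\,\|g\|_\ell\|h\|_\ell .
\end{equation}
Cutting the square $[0,L]^2$ along its diagonal gives
\[
 Gg\cdot Gh=\int_0^L\big(P_ug\cdot G_uh+P_uh\cdot G_ug\big)\,\d u .
\]
So (\ref{one}) and Minkowski's inequality bound the left-hand side of the lemma
by $K\big(\omega(0)+\int_0^L\omega(u)\,\d u\big)\|g\|_\ell\|h\|_\ell$. Finally,
by (\ref{B}), $\omega(0)\le K(\ell\wedge1)\le K(\ell\wedge B_n)$ and
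\[
 \int_0^L\omega(u)\,\d u
 \le\min\Big\{\int_0^Lv\rho(v)\,\d v,\ \ell\int_0^\infty\rho(u)\,\d u\Big\}
 \le K(\ell\wedge B_n).\qedhere
\]
\end{proof}

\begin{lem}\label{moments}
Let $\phi$ be bounded and integrable, and let $k\ge1$ be an integer. For every
interval $I\subset[0,n\tau]$ of length $\ell>0$,
\[
 \mathbb M\Big[\Big(\int_I\langle Z_n(s),|\phi|\rangle\,\d s\Big)^k\Big]
 \le K\ell\,(\ell\wedge B_n)^{k-1}.
\]
\end{lem}

\begin{proof}
Our family can be obtained from a critical binary one ($\delta=0$) by pruning:
whenever a particle has children at age $a$, erase both of them and their
progeny with probability $1-\e^{-\delta_na}$. Pruning decreases the occupation
time, so it suffices to treat $\delta=0$. Ages then play no role.

Let $g_1(s,x)={\bf 1}_I(s)|\phi(x)|$. Start a critical family from $x$ at time
$s$, and regard its genealogy as a tree in which each particle is an edge whose
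length is its lifetime. A point $y$ of the tree has a time and a position, and
we write $g_1(y)$ for the value of $g_1$ there. Let $Y=\int g_1(y)\,\d y$ be the
integral over the tree with respect to length, and let $m_k(s,x)=\E Y^k$. We
must bound $\int m_k(0,x)\,\d x$.

For $k\ge2$, $Y^k$ is an integral over $k$-tuples of points of the tree. For
almost every tuple, the most recent common ancestor is either one of the $k$
points, or a branch point whose two subtrees each contain at least one of them.
Therefore
\[
 Y^k=k\int g_1(y)\,Y_y^{k-1}\,\d y
 +\sum_{b}\sum_{j=1}^{k-1}\binom kj(Y_b')^j(Y_b'')^{k-j}.
\]
Here $Y_y$ is the integral of $g_1$ over the subtree issuing from $y$, and
$Y_b',Y_b''$ are its integrals over the two subtrees issuing from the branch
point $b$. The mean density of particles at time $s+u$ is $p_u(\cdot-x)$, and
each particle splits in two at rate $\gamma/2$. Taking expectations and using
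the branching property, we get $m_k=Gg_k$ for all $k\ge1$, where
\[
 g_k=k\,g_1\cdot Gg_{k-1}
 +\frac\gamma2\sum_{j=1}^{k-1}\binom kj\,Gg_j\cdot Gg_{k-j},\qquad k\ge2 .
\]
All terms are nonnegative, so no integrability is needed for this identity.

Since $\|g_1\|_\ell=\|\phi\|$, Lemma \ref{product} and induction on $k$ give
$\|g_k\|_\ell\le K(\ell\wedge B_n)^{k-1}$. As $T_u$ preserves $\lambda$,
\[
 \int_{\R^d}m_k(0,x)\,\d x=\int_0^L\|g_k(u)\|_1\,\d u\le\ell\,\|g_k\|_\ell
 \le K\ell\,(\ell\wedge B_n)^{k-1}.\qedhere
\]
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{large}--\ref{intermediate}]
By Lemma \ref{pairs}, $\E N_n(s)=f_n(s)\lambda$. Hence
$\int_0^{n\tau}\langle N_n(s),(1+|\cdot|)^{-d-1}\rangle\,\d s$ is almost surely
finite, and $X_n$ has continuous paths in $\cS'(\R^d)$. We verify the two
hypotheses of Mitoma's theorem.

\smallskip
{\it Finite-dimensional distributions.}
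Take $t_1,\dots,t_m\in[0,\tau]$ and $\phi_1,\dots,\phi_m\in\cS(\R^d)$. The
variable $S_n=\sum_j\langle X_n(t_j),\phi_j\rangle$ is the centered Poisson sum
associated with
\[
 W_n=\frac1{F_n}\sum_{j=1}^m\int_0^{nt_j}\langle Z_n(s),\phi_j\rangle\,\d s .
\]
Apply Lemma \ref{moments} with $\phi=\sum_j|\phi_j|$, $I=[0,n\tau]$ and $k=3$.
Together with Taylor's formula and (\ref{B}), it gives
\[
 \Big|\mathbb M[\e^{iW_n}-1-iW_n]+\tfrac12\mathbb M[W_n^2]\Big|
 \le\tfrac16\mathbb M[|W_n|^3]\le\frac{KnB_n^2}{F_n^3}
 =K\sqrt{\frac{B_n}n}\to0 .
\]
By (\ref{poisson}), $\E\e^{iS_n}=\exp\{-\frac12\E S_n^2+o(1)\}$, and Lemma
\ref{cov} identifies the limit of $\E S_n^2$. Each $\phi_j$ may be multiplied by
an arbitrary real number, so the vector $(\langle X_n(t_j),\phi_j\rangle)_j$
converges in law to the centered Gaussian vector with the stated covariance.

\smallskip
{\it Tightness.}
Let $\phi\in\cS(\R^d)$, $0\le r<t\le\tau$ and $\ell=n(t-r)$. By (\ref{poisson})
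and Lemma \ref{moments} with $I=[nr,nt]$ and $k=2,4$,
\[
 \E\langle X_n(t)-X_n(r),\phi\rangle^4
 \le K\,\frac{\ell(\ell\wedge B_n)^3+\ell^2(\ell\wedge B_n)^2}{F_n^4}
 \le K\,\frac{\ell^2B_n^2}{n^2B_n^2}=K(t-r)^2 .
\]
Since $X_n(0)=0$, Kolmogorov's criterion applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{forms}]
(1) The topology of $C([0,t],\cS'(\R^d))$ is that of uniform convergence in
time and on bounded subsets of $\cS(\R^d)$. The set
$\{\psi(\cdot,s):0\le s\le t\}$ is bounded in $\cS(\R^d)$. Hence
$y\mapsto\int_0^t\langle y(s),\psi(\cdot,s)\rangle\,\d s$ is continuous, and the
continuous mapping theorem applies.

(2) We have $\Psi(w^Hy)=w\Psi(y)$ and $\det w^H=w^2$. So the image of $\lambda$
under $\Psi$ is a constant multiple of $w\,\d w$ on $(0,\infty)$, and
integrating $\e^{-w}$ shows that the constant is $(2\pi)^d\kappa$. Direct
differentiation gives
\[
 w\,\varphi(\theta,u,v,w)=\frac{\partial}{\partial w}
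 \Big[\frac{w^2}{(\theta+w)^2}
 \big(1-\e^{-u(\theta+w)}\big)\big(1-\e^{-v(\theta+w)}\big)\Big].
\]
For $u,v>0$ and $\theta\ge0$, the bracket tends to $0$ as $w\to0$ and to $1$ as
$w\to\infty$. Therefore
$\int_{\R^d}\varphi(\theta,u,v,\Psi(y))\,\d y=(2\pi)^d\kappa$, which proves the
claim.
\end{proof}

\end{document}
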